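# KMS bundles of iterated function systems without finite Markov partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mampusti, Mundey and Seaton classified the KMS states for the gauge action on the Kajiwara–Watatani algebra of a contractive iterated function system with a finite Markov partition. We find the form this classification takes when no such partition is assumed. First, for every system with dense orbits and a branch point, the critical inverse temperature becomes an interval, and we determine the KMS states outside it. Second, we give a recurrence criterion for a unique critical state, which covers both their systems and those of Izumi–Kajiwara–Watatani. Finally, we show that every bundle of nonempty simplices occurs over the critical interval, already for smooth contractions of the plane with one branch point. This yields a complete list of the KMS bundles of systems with dense orbits and a finite nonempty branch set.

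## 1. Introduction

When two maps of an iterated function system agree somewhere, the system has fewer orbits than words. The KMS states of its $C^*$-algebra detect this loss. In this article we ask which phase diagrams can result.

The answer has three parts.

1. We determine the KMS states outside an explicit interval of inverse temperatures, with no Markov or contractivity hypothesis (Theorem 1).
2. We extend the uniqueness of the critical state from finite Markov partitions to recurrent ones of any cardinality (Theorem 2).
3. We prove that nothing constrains the simplices inside the interval (Theorem 3), and we list all phase diagrams for finite branch sets (Theorem 4).

As in [MMS], an *iterated function system* $(\mathbb A,\Gamma)$ is a compact metrisable space with a finite family of continuous injections $\mathbb A\to\mathbb A$ whose images cover $\mathbb A$. Put $\Gamma y=\{\gamma(y):\gamma\in\Gamma\}$. A *path* of length $n$ from $y$ is a sequence $y=y_0,\dots,y_n$ with $y_{i+1}\in\Gamma y_i$, and $N_n(y)$ is the number of such paths. The endpoints of all paths from $y$ form its *forward orbit*. The system has *dense orbits* if every forward orbit is dense, as holds for all contractive systems.

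A *branch point* is a discontinuity of the function $b(x,y)=|\{\gamma:\gamma(y)=x\}|$ on $\{(x,y):x\in\Gamma y\}$. Its first coordinate is a *branch value*, and $Z$ denotes the compact set of branch values. We write $\mathcal O_\Gamma$ for the Kajiwara–Watatani algebra [KW] and $\mathcal T_\Gamma$ for its Toeplitz extension. All KMS states are for the gauge action, with $\beta>0$. Set
$$\beta_-=\lim_n\frac1n\ln\min_yN_n(y),\qquad \beta_+=\lim_n\frac1n\ln\max_yN_n(y).$$
By Fekete's lemma, the first limit is a supremum and the second an infimum.

Izumi, Kajiwara and Watatani [IKW, Theorem 6.6] treated contractive systems with finitely many coincidences that satisfy an orbit escape condition; see also [deC]. Mampusti, Mundey and Seaton [MMS, Theorems 2 and 3] allowed large overlaps but assumed a finite Markov partition. In both cases there is one critical inverse temperature. Below it there are no KMS states, and above it they are parametrised by the probability measures on $Z$. At the critical value there is exactly one, given by the *intrinsic Hutchinson measure*. Contractive systems with $Z=\varnothing$ are settled in [MMS, Proposition 5.16], so **we assume throughout that $Z\neq\varnothing$**.

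**Theorem 1** (The critical interval; cf. Subsection 3.1). *Suppose that $(\mathbb A,\Gamma)$ has dense orbits. Then $\beta_->0$, and:*

1. *$\mathcal O_\Gamma$ has a $\mathrm{KMS}_\beta$ state if and only if $\beta\ge\beta_-$;*
2. *for $\beta>\beta_+$ all $\mathrm{KMS}_\beta$ states are of finite type, and they are parametrised by the probability measures on $Z$.*

**Theorem 2** (Recurrence; cf. Subsection 3.2). *Let $(\mathbb A,\Gamma)$ be contractive. Let $M$ be a cell of a Markov partition, and suppose that $M$ meets every forward orbit. Let $a_n$ count the paths of length $n$ from a given point of $M$ that end in $M$. If*
$$\sum_n a_ne^{-n\beta_-}=\infty,$$
*then $\mathcal O_\Gamma$ and $\mathcal T_\Gamma$ each have a unique $\mathrm{KMS}_{\beta_-}$ state, and it is of infinite type. If $M$ has nonempty interior, divergence is also necessary for uniqueness on $\mathcal T_\Gamma$.*

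Together these theorems contain the classifications of [MMS] and [IKW] (Corollary 3.2), and they apply to systems covered by neither (Example 6.1).

Our main results concern the interval $[\beta_-,\beta_+]$. They describe the *KMS bundle*: the space of pairs $(\beta,\varphi)$ with $\varphi$ a $\mathrm{KMS}_\beta$ state on $\mathcal O_\Gamma$. It is a simplex bundle in the sense of Definition 2.3.

**Theorem 3** (Realisation; cf. Theorem 5.1). *Let $\ln2<\beta_0\le\beta_1$, and let $S$ be any simplex bundle over $[\beta_0,\beta_1]$ with nonempty fibres. There is a system of $C^\infty$ contractions of the plane, with a Cantor attractor, exactly one branch point and a countable Markov partition, such that $\beta_-=\beta_0$, $\beta_+=\beta_1$, and the KMS bundle over $[\beta_0,\beta_1]$ is isomorphic to $S$. All these KMS states are of infinite type.*

An extension to countable Markov partitions is proposed in [MMS, Remark 5.20]. Theorem 2 provides one under recurrence. Theorem 3 shows that countability alone gives no control inside the critical interval.

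**Theorem 4** (Classification of KMS bundles; cf. Section 6). *Let $1\le r<\infty$. A simplex bundle $S$ over $(0,\infty)$ is isomorphic to the KMS bundle of a system with dense orbits and exactly $r$ branch values if and only if:*

1. *$\{\beta:S_\beta\ne\varnothing\}=[\beta_0,\infty)$ for some $\beta_0>0$; and*
2. *over some half-line, $S$ is trivial with fibre the simplex with $r$ vertices.*

*For such an $S$, the system can be chosen contractive with disconnected attractor if and only if $\beta_0>\ln2$.*

For infinite $Z$ we obtain the corresponding classification over every bounded range of $\beta$. We do not determine which bundles with $\beta_0\le\ln2$ come from contractive systems with connected attractor.

Simplex bundles originate with Bratteli, Elliott and Kishimoto [BEK], and they are realised by flows on classifiable algebras in [ET, EST, Nea]. Wildly varying KMS simplices also occur for generalised gauge actions and cocycle dynamics [Th3, CV]. In those works the flow is part of the construction. Here the flow is the gauge action, and all that can be varied is where finitely many maps coincide. We borrow the use of run lengths from Hofbauer [Hof], and the control of KMS simplices by infinite graphs and Bratteli diagrams from Thomsen [Th2, Th3]. The numbers $\beta_\pm$ are analogues of Thomsen's bounds for local homeomorphisms [Th1].

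### Structure of the paper

Section 2 recalls the passage from KMS states to measures. Section 3 proves Theorems 1 and 2. Section 4 presents simplex bundles as inverse limits. Section 5 constructs the systems of Theorem 3. Section 6 proves Theorem 4 and gives examples.

## 2. Iterated function systems and KMS states

### 2.1. Subinvariant measures

For bounded Borel $g$ put
$$Lg(y)=\sum_{x\in\Gamma y}g(x)=\sum_{\gamma\in\Gamma}\frac{g(\gamma y)}{b(\gamma y,y)},\qquad F\mu(g)=\mu(Lg),\qquad F_\beta=e^{-\beta}F.$$
The operator $L$ preserves bounded nonnegative lower semicontinuous functions [MMS, Lemma 3.5]. In particular $N_n=L^n1$ is lower semicontinuous. The branch points are exactly the points at which $(x,y)\mapsto y$ is not locally injective [MMS, Proposition 2.15]. In a contractive system, every nonempty open set contains the image of $\mathbb A$ under some composition of the maps [MMS, Lemma 2.5].

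A measure $\mu$ is *$\beta$-subinvariant* if its *defect* $\mu-F_\beta\mu$ is nonnegative. Let $\mathcal K_\beta$ be the set of $\beta$-subinvariant probability measures whose defect is carried by $Z$. Let $\mathcal K_\beta^\infty$ consist of those with zero defect; these are said to be of *infinite type*.

**Theorem 2.1** ([LN, IKW]; see [MMS, Proposition 3.4 and Theorem 3.14]). *Restriction to $C(\mathbb A)$ is an affine bijection from the $\mathrm{KMS}_\beta$ states of $\mathcal T_\Gamma$ onto the $\beta$-subinvariant probability measures, and from those of $\mathcal O_\Gamma$ onto $\mathcal K_\beta$.*

Define
$$\zeta_\beta(y)=\sum_{n\ge0}e^{-n\beta}N_n(y),\qquad G_{y,\beta}=\zeta_\beta(y)^{-1}\sum_{n\ge0}F_\beta^n\delta_y\quad\text{when }\zeta_\beta(y)<\infty.$$
The probability measure $G_{y,\beta}$ has defect $\zeta_\beta(y)^{-1}\delta_y$. A subinvariant $\mu$ with defect $\tau$ decomposes, with convergence in norm, as
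$$\mu=\lim_nF_\beta^n\mu+\sum_{n\ge0}F_\beta^n\tau. \tag{2.1}$$
The first term is $F_\beta$-invariant, and $\mu$ is of *finite type* if it vanishes. If $Z$ is finite, each element of $\mathcal K_\beta$ is therefore uniquely a convex combination of an element of $\mathcal K_\beta^\infty$ and the measures $G_{z,\beta}$ with $z\in Z$ and $\zeta_\beta(z)<\infty$.

**Lemma 2.2.** *Let $\beta_i\to\beta$, and let $\mu_i\to\mu$ weakly be probability measures.*

1. *If each $\mu_i$ is $\beta_i$-subinvariant, or if $\|F_{\beta_i}\mu_i-\mu_i\|\to0$, then $\mu$ is $\beta$-subinvariant.*
2. *If $g\in C(\mathbb A)$ vanishes on $Z$, then $F\mu_i(g)\to F\mu(g)$.*

*Proof.* For continuous $g\ge0$, lower semicontinuity gives $\mu(Lg)\le\liminf\mu_i(Lg)$. This proves (1). In (2), each term $g(\gamma y)/b(\gamma y,y)$ is continuous, because the numerator vanishes at every discontinuity of the denominator. ∎

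### 2.2. Markov partitions and bundles

A *Markov partition* is a partition of $\mathbb A$ into Borel cells with two properties. Each map sends each cell into a cell, and on each cell any two maps agree everywhere or nowhere. The paths from all points of a cell are then enumerated by one set of words in $\Gamma$, and corresponding paths visit the same cells [MMS, Lemma 4.23].

**Definition 2.3.** A *simplex bundle* over an interval $J$ is a closed set $S\subseteq J\times Q$, with $Q\subseteq\ell^2$ compact and convex, whose fibres $S_\beta$ are Choquet simplices or empty. An *isomorphism* is a homeomorphism over $J$ that is affine on fibres. A bundle is *trivial* if it is isomorphic to a product.

This is a concrete form of the proper simplex bundles of [ET]. The KMS states form such a bundle by [BR, Proposition 5.3.23 and Theorem 5.3.30]. By Theorem 2.1 and compactness, we may identify it with $\{(\beta,\mu):\mu\in\mathcal K_\beta\}$.

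## 3. Critical inverse temperatures

### 3.1. The critical interval

**Lemma 3.1.** *If $\beta>\beta_-$, then $\zeta_\beta(y)<\infty$ for some $y$.*

*Proof.* Fix $\lambda$ with $e^{\beta_-}<\lambda<e^\beta$, and suppose that $\zeta_\beta\equiv\infty$. Then the open sets $\{N_n>\lambda^n\}$, $n\ge1$, cover $\mathbb A$. For some $k$, those with $n\le k$ already do. Put $g=\max_{0\le n<k}\lambda^{-n}N_n$. Then $g\ge1$ and
$$Lg\ge\lambda\max_{1\le n\le k}\lambda^{-n}N_n\ge\lambda g.$$
Hence $\|g\|_\infty N_n\ge L^ng\ge\lambda^n$ for all $n$, contradicting $\lambda>e^{\beta_-}$. ∎

*Proof of Theorem 1.* Since there is a branch point, the open set $\{N_1\ge2\}$ is nonempty. Every forward orbit meets it, so the increasing open sets $\{N_n\ge2\}$ cover $\mathbb A$. One of them equals $\mathbb A$, and thus $\beta_->0$.

If $\mu$ is a $\beta$-subinvariant probability measure, then $\min N_n\le F^n\mu(1)\le e^{n\beta}$. So $\beta\ge\beta_-$.

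Let $\beta>\beta_-$. The set $\{\zeta_\beta<\infty\}$ is nonempty by Lemma 3.1. It is forward invariant, hence dense. Choose points $y_i$ in it that converge to a point of $Z$, and let $\mu$ be a limit point of $G_{y_i,\beta}$. By Lemma 2.2, $\mu$ is subinvariant and its defect annihilates every continuous function vanishing on $Z$. Thus $\mu\in\mathcal K_\beta$. Letting $\beta\downarrow\beta_-$ and using Lemma 2.2 again gives $\mathcal K_{\beta_-}\ne\varnothing$.

Part (2) follows as in [IKW, MMS]. For $\beta>\beta_+$, the norms $\|F_\beta^n\|=e^{-n\beta}\max N_n$ decay geometrically. By (2.1), sending $\tau$ to the normalisation of $\sum_nF_\beta^n\tau$ is then a bijection from the probability measures on $Z$ onto $\mathcal K_\beta$. ∎

### 3.2. Recurrence

We combine the first-return argument of Vere-Jones [VJ] with Hutchinson's contraction argument [Hut].

*Proof of Theorem 2.* Put $K=F_{\beta_-}$. Every forward orbit meets $M$, so every nonzero subinvariant measure charges $M$. Let $\mathcal R$ be a set of words enumerating the first-return paths from $M$ to $M$, and put $f=\sum_{w\in\mathcal R}e^{-|w|\beta_-}$. Since $\sum_na_ne^{-n\beta_-}=\sum_if^i$, divergence means that $f\ge1$.

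By Theorem 1 there is a $\beta_-$-subinvariant probability measure. Let $\mu$ be any such measure, and set
$$\mu_M=1_M\mu,\qquad \nu=\sum_{n\ge0}(1_{M^c}K)^n\mu_M.$$
Induction on the partial sums gives $\nu\le\mu$. Therefore
$$\sum_{w\in\mathcal R}e^{-|w|\beta_-}(\gamma_w)_*\mu_M=1_MK\nu\le\mu_M. \tag{3.1}$$
The left side has mass $f\mu(M)$. So $f=1$, equality holds in (3.1), and $K\nu=\nu$. Now $\mu-\nu$ is subinvariant and does not charge $M$. Hence $\mu=\nu$, which is of infinite type.

The map $\sigma\mapsto\sum_{w\in\mathcal R}e^{-|w|\beta_-}(\gamma_w)_*\sigma$ is a strict contraction of the probability measures in the Kantorovich metric. Thus equality in (3.1) determines $\mu_M$ up to a scalar, and so it determines $\mu$.

Suppose finally that $M$ has interior. Then $\gamma_w(\mathbb A)\subseteq M$ for some word $w$. So $M$ has more than one point, and $a_{n+|w|}\ge N_n(y)$ for $y\in M$. If the series converges, the measures $G_{y,\beta_-}$ for $y\in M$ are defined, subinvariant and distinct. ∎

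**Corollary 3.2.** *If a contractive system has a finite Markov partition, or satisfies the orbit escape condition, then $\beta_-=\beta_+$ and the divergence hypothesis of Theorem 2 holds.*

*Proof.* In a finite minimal Markov partition, each cell has interior or is nowhere dense [MMS, Proposition 4.30]. Choose $k$ so that every point has a path of length $k$ into each cell with interior. The maximum of $N_n$ is attained on an open set, hence on such a cell. Thus $\min N_{n+k}\ge\max N_n\ge e^{n\beta_+}$. This gives $\beta_-=\beta_+$, and $a_{n+2k}\ge e^{n\beta_+}$ for any cell with interior.

For the second case, let $M$ be the set of points whose forward orbit contains no coincidence of two maps. The orbit escape condition says that $M$ meets every forward orbit. Together with the remaining singletons, $M$ forms a Markov partition, and $a_n=|\Gamma|^n$. Hence $\zeta_{\ln|\Gamma|}\equiv\infty$, and Lemma 3.1 gives $\beta_-=\beta_+=\ln|\Gamma|$. ∎

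## 4. Simplex bundles as inverse limits

For a finite set $V$, let $\Delta(V)$ be the simplex of probability vectors, with vertices $e_v$. Stochastic matrices have column sums one, so they do not increase $\|\cdot\|_1$. We use the following consequence twice.

**Remark 4.1.** Let $T_k$ be stochastic matrices and $u^k$ nonnegative vectors with $\|u^k-T_ku^{k+1}\|_1=O(2^{-k})$. By telescoping, $p_k=\lim_lT_k\cdots T_{l-1}u^l$ exists, with error $O(2^{-l})$. Moreover $p_k=T_kp_{k+1}$, $\|p_k-u^k\|_1=O(2^{-k})$ and $\|p_k\|_1=\lim_l\|u^l\|_1$.

Lazar and Lindenstrauss [LL] proved that every metrisable Choquet simplex is an inverse limit of finite-dimensional simplices under affine surjections. We need a version with a parameter.

**Proposition 4.2.** *Let $S$ be a simplex bundle with nonempty fibres over a compact interval $J$. There are finite sets $V_k$, $k\ge0$, with $V_0=\{v_0\}$, and stochastic $V_k\times V_{k+1}$ matrices $T_k(\beta)$, continuous in $\beta$, such that $S$ is isomorphic to*
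$$\{(\beta,(p_k)) : \beta\in J,\ p_k\in\Delta(V_k),\ p_k=T_k(\beta)p_{k+1}\text{ for all }k\}.$$

*Proof.* Call an open neighbourhood of $S$ in $J\times\ell^2$ a *tube* if its fibres are convex. Given a tube $O$ and $\varepsilon>0$, we first construct a tube $O'$, a finite set $V$, continuous affine maps $\phi_\beta:\ell^2\to\mathbb R^V$ and linear maps $\psi_\beta:\mathbb R^V\to\ell^2$. The maps will be continuous in $\beta$ and satisfy:

- $\psi_\beta(\Delta(V))\subseteq O_\beta\cap Q$;
- if $x\in O'_\beta$, then $\phi_\beta(x)\in\Delta(V)$, $\|\psi_\beta\phi_\beta(x)-x\|<\varepsilon$ and $\operatorname{dist}((\beta,x),S)<2\varepsilon$.

Fix $\beta'\in J$. By [LL] there is a continuous affine surjection $\phi:S_{\beta'}\to\Delta(E)$, with $E$ finite, whose fibres have diameter less than $\varepsilon/2$. Choose $\psi(e_v)\in\phi^{-1}(e_v)$ and extend linearly. Then $\|\psi\phi(x)-x\|<\varepsilon/2$ on $S_{\beta'}$.

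Continuous affine functions on $\ell^2$ restrict to a uniformly dense set of those on $S_{\beta'}$. After a small perturbation, we may therefore assume that $\phi$ is defined on $\ell^2$, that its coordinates sum to one, and that $S_{\beta'}$ lies in the open convex set
$$C=\{x:\phi(x)>0,\ \|\psi\phi(x)-x\|<\varepsilon,\ \operatorname{dist}(x,S_{\beta'})<\varepsilon\}.$$
For $\beta$ in a relatively open interval $I\ni\beta'$ of length less than $\varepsilon$, we have $S_\beta\subseteq C$ and $\psi(\Delta(E))\subseteq O_\beta$.

Cover $J$ by finitely many such intervals $I_i$, with data $E_i,\phi_i,\psi_i,C_i$. Take a partition of unity $\chi_i$, and continuous functions $\eta_i:J\to[0,1]$ supported in $I_i$ and equal to one on $\operatorname{supp}\chi_i$. Pick $x_i\in\psi_i(\Delta(E_i))$. Put $V=\bigsqcup_iE_i$ and
$$\phi_\beta=\bigoplus_i\chi_i(\beta)\phi_i,\qquad O'_\beta=\bigcap_{i:\,\beta\in\operatorname{supp}\chi_i}C_i,$$
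$$\psi_\beta(e_v)=\eta_i(\beta)\psi_i(e_v)+(1-\eta_i(\beta))\sum_j\chi_j(\beta)x_j\qquad(v\in E_i).$$
Since $\psi_\beta\phi_\beta=\sum_i\chi_i(\beta)\psi_i\phi_i$, the required properties hold.

Iterate this from $O_0=J\times\ell^2$ to obtain $O_k,V_k,\phi^k,\psi^k$ for $k\ge1$. Choose $\varepsilon_k\le2^{-k}$ so that $\varepsilon_k\operatorname{Lip}(\phi^j_\beta)\le2^{-k}$ for all $j<k$ and all $\beta$. Let $T_k(\beta)$ be the matrix of $\phi^k_\beta\psi^{k+1}_\beta:\Delta(V_{k+1})\to\Delta(V_k)$, and let $T_0$ be a row of ones.

For $(p_k)$ in the inverse limit, put $x_k=\psi_\beta^k(p_k)$. Then $x_k=\psi^k_\beta\phi^k_\beta(x_{k+1})$, so $\|x_k-x_{k+1}\|<\varepsilon_k$. The limit $x$ lies in $S_\beta$, and it depends continuously and fibrewise affinely on $(\beta,(p_k))$. Also
$$\|p_k-\phi_\beta^k(x)\|_1=\|\phi^k_\beta(x_{k+1})-\phi^k_\beta(x)\|_1\le2^{-k}.$$
For two elements over the same $\beta$, the distance $\|p_k-p'_k\|_1$ is nondecreasing in $k$. Hence the map is injective.

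Given $x\in S_\beta$, Remark 4.1 applies to $u^k=\phi_\beta^k(x)$. As $Q$ is bounded, the resulting sequence satisfies $\psi^k_\beta(p_k)\to x$. So the map is surjective, and by compactness it is an isomorphism. ∎

## 5. Systems with prescribed KMS states

We prove the following statement. By (2.1), its case $q=0$ gives Theorem 3. A reader interested only in that case may ignore everything indexed by $j$.

**Theorem 5.1.** *Let $\ln2<\beta_0\le\beta_1$, and let $S$ be a simplex bundle with nonempty fibres over $J=[\beta_0,\beta_1]$. Let $q\ge0$. If $q\ge1$, fix $\beta_*\in[\beta_0,\beta_1)$ and $p^1,\dots,p^q\in S_{\beta_*}$. There is a system of $C^\infty$ contractions of the plane with a Cantor attractor, a countable Markov partition and exactly $q+1$ branch points, with distinct branch values $z_0,\dots,z_q$, such that:*

1. *$\beta_-=\beta_0$ and $\beta_+=\beta_1$;*
2. *there is an isomorphism $\Phi$ from $\{(\beta,\mu):\beta\in J,\ \mu\in\mathcal K^\infty_\beta\}$ onto $S$;*
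3. *$\zeta_\beta(z_0)<\infty$ exactly when $\beta>\beta_1$, and all limit points of $G_{z_0,\beta}$ as $\beta\downarrow\beta_1$ lie in $\mathcal K^\infty_{\beta_1}$;*
4. *for $1\le j\le q$, $\zeta_\beta(z_j)<\infty$ exactly when $\beta>\beta_*$, and $G_{z_j,\beta}\to\Phi^{-1}(p^j)$ as $\beta\downarrow\beta_*$.*

The system will lie over the binary shift. The length of a run of ones encodes a vertex in some $V_{k+1}$, and that vertex dictates the number of branches available during the next run. We choose these numbers so that they reproduce $T_k(\beta)$, up to a summable error, for all $\beta\in J$ at once.

### 5.1. Systems over the binary shift

Let $X=\{0,1\}^{\mathbb N}$.

**Lemma 5.2.** *Let $m\ge2$, and let $U\subseteq X$ be open and nonempty. Suppose that no sequence in $\partial U$ has a tail $1s$ with $s\in U$. There are contracting $C^\infty$ diffeomorphisms $\gamma_0,\dots,\gamma_m$ of the plane with Cantor attractor $\mathbb A$, and a continuous surjection $\mathbb A\to X$, such that:*

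1. *if $y$ lies over $s$, then $\gamma_0y$ lies over $0s$ and $\gamma_1y,\dots,\gamma_my$ lie over $1s$;*
2. *the last $m$ points are distinct if $s\in U$, and equal otherwise;*
3. *exactly one point $y$ lies over each point of $\partial U$, and the branch points are the corresponding pairs $(\gamma_1y,y)$.*

*Proof.* Fix $0<c<1/(2m+2)$, and embed $X$ in $\mathbb R$ by $s\mapsto(1-c)\sum_{n\ge1}s_nc^{n-1}$. A sum of small bump functions gives a smooth $\xi\ge0$ with $|\xi'|\le c/m$ whose zeros in $X$ are exactly $X\setminus U$. Put
$$\gamma_0(s,t)=(cs,ct),\qquad \gamma_i(s,t)=(cs+1-c,\ ct+i\xi(s))\quad(1\le i\le m).$$
These maps have Lipschitz constant at most $2c$, so their attractor has Hausdorff dimension less than one. It projects onto $X$, and each nonempty open subset contains a copy of it. Hence it is a Cantor set, and (1) and (2) are clear.

A point over $s$ has second coordinate $\sum_{n:\,s_n=1}c^{n-1}i_n\xi(s_{n+1}s_{n+2}\cdots)$ for some $i_n\in\{1,\dots,m\}$. For $s\in\partial U$ this is zero, so there is one point $y$ over $s$. By compactness, $y$ is a limit of points over $U$. Thus $b$ is discontinuous at $(\gamma_1y,y)$. At all other pairs it is locally constant. ∎

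### 5.2. Labels and profiles

Identify $S$ with an inverse limit as in Proposition 4.2. For $k\ge1$ and $1\le j\le q$, adjoin a vertex $v_{j,k}$ to $V_k$. Give it the constant column $p^j_{k-1}$ in $T_{k-1}$ and a zero row in $T_k$. This does not change the inverse limit. If $q\ge1$, use continuity to choose $\delta_k\in(0,\beta_1-\beta_*)$ with
$$\|T_i(\beta)\cdots T_{k-1}(\beta)e_{v_{j,k}}-p^j_i\|_1\le2^{-k}\qquad(i<k,\ 0\le\beta-\beta_*\le\delta_k). \tag{5.1}$$

The *labels of level $k$* are the elements of $V_k$ and, for $k\ge1$, the *auxiliary labels* $(j,k)$ with $1\le j\le q$. Let $D_k$ be the finite set of labels of level at most $k$, and put $D=\bigcup_kD_k$. There are also infinite labels $\infty$ and $(j,\infty)$.

We shall choose integers $0=n_0<n_1<\cdots$ with $n_1>q$, and a map $\ell$ taking the integers in $[n_k,n_{k+1})$ onto $V_k$. For an integer $n\ge0$ and a label $w$, put
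$$\ell(n,w)=\begin{cases}(n,k)&\text{if }1\le n\le q,\ w\in V_{k+1},\ k\ge1,\\ (n,\infty)&\text{if }1\le n\le q,\ w=\infty,\\ \ell(n)&\text{otherwise.}\end{cases}$$
Label sequences by $\ell(1^\infty)=\infty$ and $\ell(1^n0s)=\ell(n,\ell(s))$. This is well defined, since the result depends only on the lengths of the first two runs of ones, which may be empty. Each label in $D$ is taken on a clopen set. The infinite labels are taken only at $1^\infty$ and at $1^j01^\infty$.

Fix an integer $m$ with $\ln m\ge\beta_1+1$. Each label $w$ will receive a *profile* $\omega_w$: a function on the nonnegative integers with $\omega_w(0)=0$ and increments in $[0,\ln m]$. Put
$$W_w(n)=m^{\lfloor\omega_w(n)/\ln m\rfloor},\qquad A_\beta(n,w)=e^{-(n+1)\beta}W_w(n).$$
Then $e^{\omega_w}/m<W_w\le e^{\omega_w}$, and $W_w(n+1)/W_w(n)\in\{1,m\}$.

A *chain* from $w$ is a finite, possibly empty, sequence of nonnegative integers. Starting at $w$, each entry $n$ replaces the current label $v$ by $\ell(n,v)$ and contributes a factor $A_\beta(n,v)$ to the weight of the chain. Let $h_w=h_w(\beta)$ be the total weight of all chains from $w$, so that
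$$h_w=1+\sum_nA_\beta(n,w)h_{\ell(n,w)}. \tag{5.2}$$
Let $h_w^{(k)}$ be the total weight of those whose entries are all less than $n_k$.

The initial profiles are
$$\omega_{v_0}(n)=(\beta_0n-2\ln(n+1)-K)_+,\qquad \omega_\infty(n)=\beta_1(n-q)_+,\qquad \omega_{(j,1)}(n)=\min(n,1)\ln m.$$
The first is a profile by convexity. Since $\beta_0>\ln2$, we can fix $K>0$ so large that
$$\alpha:=\sum_nA_{\beta_0}(n,v_0)\le\frac1{e^{\beta_0}-1}+e^{-K}\sum_n(n+1)^{-2}<1.$$

The next lemma encodes an arbitrary continuous function of $\beta$. It uses a concave profile, which makes different temperatures select different run lengths.

**Lemma 5.3.** *Fix an integer $n_*\ge0$, a number $\theta\in(\beta_1,\ln m]$, and a continuous map $t:J\to\Delta(V)$. For an integer $\Lambda\ge1$, let $I=[n_*,n_*+\Lambda]$. Let $\omega_w$ equal $\omega_\infty$ up to $n_*$, satisfy*
$$\omega_w(n_*+i)=\omega_\infty(n_*)+\theta i-\frac{\theta i^2}{2\Lambda}\qquad(0\le i\le\Lambda),$$
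*and be constant afterwards. Put $\Sigma=\sum_{n\in I}A_\beta(n,w)$. There are maps $\ell:I\to V$, independent of $\beta$, such that as $\Lambda\to\infty$, uniformly on $J$,*
$$\Sigma\to\infty,\qquad \frac1\Sigma\sum_{n\notin I}A_\beta(n,w)\to0,\qquad \frac1\Sigma\sum_{n\in I}A_\beta(n,w)e_{\ell(n)}\to t(\beta).$$

*Proof.* Completing the square gives $A_\beta(n_*+i,w)=\kappa\,r_i\,g(i)$. Here $r_i\in(1/m,1]$ is independent of $\beta$, and
$$g(i)=e^{-\theta(i-i_\beta)^2/2\Lambda},\qquad i_\beta=(1-\beta/\theta)\Lambda,\qquad \ln\kappa=\frac{(\theta-\beta)^2\Lambda}{2\theta}+O(1).$$
The ratio $i_\beta/\Lambda$ stays in a compact subset of $(0,1)$. So $\Sigma$ is comparable to $\kappa\sqrt\Lambda$, and $\kappa\to\infty$. The terms before $I$ have bounded sum. Those after $I$ form a geometric series with sum at most $\kappa$. This proves the first two limits.

Extend $t$ continuously to $[0,\theta]$ and put $t_i=t(\theta(1-i/\Lambda))$. We choose the labels successively so as to control
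$$d_i=\sum_{i'\le i}r_{i'}\big(t_{i'}-e_{\ell(n_*+i')}\big).$$
The vector $d_{i-1}+r_it_i$ has coordinate sum $r_i>0$. Let $\ell(n_*+i)$ be a vertex at which it is positive. By induction all coordinates of $d_i$ exceed $-1$. They sum to zero, so $\|d_i\|_1\le2|V|$. Since $g$ is unimodal with values in $[0,1]$, summation by parts gives
$$\Big\|\sum_ir_ig(i)\big(t_i-e_{\ell(n_*+i)}\big)\Big\|_1\le6|V|.$$
This is negligible compared with $\sum_ir_ig(i)$. Finally, the normalised weights $r_ig(i)$ concentrate on $|i-i_\beta|\le\Lambda^{3/4}$, where $t_i\to t(\beta)$ uniformly. ∎

### 5.3. The construction

Put $H_0=2/(1-\alpha)$, and set $\ell=v_0$ on $[0,q]$. At the start of stage $k\ge0$, we know the profiles of $D_k$, the numbers $n_l$ and $H_l$ for $l\le k$, and $\ell$ on $[0,n_k)$. For $1\le l\le k$ they satisfy
$$H_l=2+H_{l-1}\Big(1+\max_{w\in D_l}\sum_nA_{\beta_0}(n,w)\Big),\qquad H_l\max_{w\in D_l}\sum_{n\ge n_l}A_{\beta_0}(n,w)\le2^{-l}. \tag{5.3}$$
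Write $H(w)=H_l$ for $w$ of level $l$. Then for $w\in D_k$ and $\beta\ge\beta_0$,
$$1+\sum_{n<n_k}A_\beta(n,w)H(\ell(n,w))\le H(w).$$
Indeed, if $w$ has level $l\ge1$, the terms with $n<n_l$ lead to lower levels, and the other terms sum to at most $1$. If $w=v_0$, the terms with $n<n_1$ sum to at most $\alpha H_0$, and the others to at most $1$. Induction on the length of chains now gives $h_w^{(k)}\le H(w)$. Being a power series in $e^{-\beta}$ with nonnegative coefficients, $h_w^{(k)}$ is therefore continuous on $J$.

Stage $k$ has three steps. Each interval used begins at the first integer not yet labelled.

*Step 1.* For each $w\in V_{k+1}$ in turn, apply Lemma 5.3 with $V=V_k$, $\theta=\beta_1+2^{-k}$, and $t_v$ proportional to $T_k(v,w)/h_v^{(k)}$. This defines $\omega_w$ and labels an interval $I_w$. Put $R_w=\sum_{n\in I_w}A_\beta(n,w)h^{(k)}_{\ell(n)}$. Take $\Lambda$ so large that, for all $\beta\in J$,
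$$\Big\|\frac1{R_w}\sum_{n\in I_w}A_\beta(n,w)h^{(k)}_{\ell(n)}e_{\ell(n)}-T_ke_w\Big\|_1\le2^{-k},\qquad 2+H_k\sum_{n\notin I_w}A_\beta(n,w)\le2^{-k}R_w. \tag{5.4}$$

*Step 2* (for $k\ge1$). For each $j$ in turn, give the label $v_{j,k}$ to a long interval $I_{j,k}$. Let $\omega_{(j,k+1)}$ follow the eventually constant profile $\omega_{(j,k)}$ up to an integer $n\in I_{j,k}$ at which it is less than $\beta_*n$. From there let it rise with slope $\beta_1$ until it first reaches or passes the line $\beta_*n$, and then stay constant. Take $I_{j,k}$ long enough to contain the rise and to ensure that
$$H_k\sum_{n>\max I_{j,k}}A_{\beta_0}(n,(j,k+1))\le2^{-k}. \tag{5.5}$$

*Step 3.* Define $H_{k+1}$ by (5.3). Choose $n_{k+1}\ge H_{k+1}$ so large that (5.3) holds for $l=k+1$ and, if $q\ge1$,
$$\sum_{n\ge n_{k+1}}ne^{-\delta_{k+1}n}\le2^{-k-1}. \tag{5.6}$$
Label the remaining integers below $n_{k+1}$ by elements of $V_k$, leaving enough room to use each at least once.

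After all stages, put $\omega_{(j,\infty)}=\lim_k\omega_{(j,k)}-\omega_{(j,1)}$. Then $\omega_{(j,\infty)}(n)\le\beta_*n$ for all $n$, and $\omega_{(j,\infty)}(n)\ge\beta_*n-\ln m$ for infinitely many $n$.

We record the resulting estimates. For $\beta\ge\beta_0$ and $w\in D$, we have $h_w\le H(w)$, and $h_w$ is continuous in $\beta$. In particular $h_{\ell(n)}\le n$ for $n\ge n_1$. By (5.3),
$$\sum_{n\ge n_k}A_\beta(n,w)h_{\ell(n)}\le2^{1-k}\qquad(w\in D_k,\ k\ge1). \tag{5.7}$$
Splitting a chain at its first entry of size at least $n_k$ gives
$$h_w^{(k)}\le h_w\le(1+2^{1-k})h_w^{(k)}\qquad(w\in D_k,\ k\ge1). \tag{5.8}$$

Define a $D\times D$ matrix $P=P(\beta)$ by
$$Pe_w=\frac1{h_w}\sum_nA_\beta(n,w)h_{\ell(n,w)}e_{\ell(n,w)}.$$
By (5.2), $\|Pe_w\|_1=1-1/h_w$. Let $w\in V_{k+1}$ with $k\ge1$, and let $\beta\in J$. By (5.4) and (5.8), the terms of the sum with $n\in I_w$ add up to $R_w(T_ke_w+O(2^{-k}))$. By (5.4) and (5.7), the other terms have total norm at most $2^{-k}R_w-1$. Hence $h_w=R_w(1+O(2^{-k}))$, and
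$$\|Pe_w-T_ke_w\|_1=O(2^{-k}),\qquad 1/h_w=O(2^{-k})\qquad(w\in V_{k+1}). \tag{5.9}$$
From here on, the constants in $O(2^{-k})$ are absolute.

Now put
$$U=\{1^n0s: W_{\ell(s)}(n+1)=mW_{\ell(s)}(n)\}.$$
For fixed $n$, the ratio $W_{\ell(s)}(n+1)/W_{\ell(s)}(n)$ is locally constant at every $s$ with label in $D$. It is locally constant at $1^\infty$, because the profiles of $V_{k+1}$ agree with $\omega_\infty$ up to $n_k$. At $1^j01^\infty$ it is locally constant if $n\ge1$. For $n=0$, it equals $1$ at that point and $m$ at all other nearby points. Also $U$ accumulates at $1^\infty$. Thus $U$ is open, and
$$\partial U=\{1^\infty\}\cup\{01^j01^\infty:1\le j\le q\}.$$
Since $W_\infty=1$ on $[0,q]$, Lemma 5.2 applies. It gives our system, with branch values $z_0$ over $1^\infty$ and $z_j$ over $101^j01^\infty$.

Let $Y_w$ be the set of points lying over sequences with label $w$. Let $C_{n,w}$ be the set of points over sequences $1^n0s$ with $\ell(s)=w$. The sets $C_{n,w}$ and $\{z_0\}$ form a countable Markov partition. Paths of length $n+1$ that end in $C_{n,w}$ start in $Y_w$, and each point of $Y_w$ starts $W_w(n)$ of them. Therefore
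$$F_\beta^{n+1}\mu(C_{n,w})=A_\beta(n,w)\mu(Y_w). \tag{5.10}$$

### 5.4. Infinite-type measures

For $\beta\in J$ and a probability measure $\mu$, put $u_w=h_w\mu(Y_w)$ for $w\in D$. Let $u^k$ be the restriction of $u$ to $V_k$. It depends continuously on $(\beta,\mu)$, because the sets $Y_w$ are clopen.

**Lemma 5.4.** *Let $\beta\in J$.*

1. *If $\mu\in\mathcal K_\beta^\infty$, then $\sum_{w\in D}\mu(Y_w)=1$ and $u=Pu$. Moreover $u$ determines $\mu$.*
2. *If $\beta_i\to\beta$, and $\mu_i\to\mu$ are probability measures with $\|F_{\beta_i}\mu_i-\mu_i\|\to0$, then $\mu\in\mathcal K_\beta^\infty$.*

*Proof.* Since $\sum_nA_\beta(n,\infty)=\infty$, equation (5.10) shows that no $\beta$-subinvariant probability measure charges $Y_\infty=\{z_0\}$.

(1) By (5.10), $\mu(C_{n,w})=A_\beta(n,w)\mu(Y_w)$. So the infinite labels carry no mass, $u=Pu$, and $u$ determines the mass of every cell. Suppose that $\mu'\in\mathcal K_\beta^\infty$ gives the cells the same masses, and let $g$ be Lipschitz. On each cell, the oscillation of $L^ng$ is at most $C(2c)^nN_n$, where $C=\operatorname{Lip}(g)\operatorname{diam}\mathbb A$. Hence
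$$|\mu(g)-\mu'(g)|=e^{-n\beta}|\mu(L^ng)-\mu'(L^ng)|\le C(2c)^ne^{-n\beta}\mu(N_n)=C(2c)^n\to0.$$

(2) By Lemma 2.2, $\mu$ is subinvariant, so $\mu(\{z_0\})=0$. Write $[\,\cdot\,]$ for the clopen set lying over a cylinder. Since $L^{j+2}1_{[01^j01^n]}\le m^j1_{[1^n]}$, asymptotic invariance gives $\mu([01^j01^n])\le m^j\mu([1^n])$. The right side tends to zero as $n\to\infty$. So $\mu$ does not charge the points over $\partial U$, which are the only discontinuities of $N_1$. Thus $F_\beta\mu(1)=\lim_ie^{-\beta_i}\mu_i(N_1)=1$, and the defect of $\mu$ vanishes. ∎

**Lemma 5.5.** *There is $k_0$ with the following property. Let $\beta\in J$, and let $\mu$ be a probability measure with $u=Pu+\pi$, where $\pi=0$ or $\pi\in\Delta(V_l)$ for some $l$. Then for $k\ge k_0$,*
$$u^k=T_ku^{k+1}+\pi|_{V_k}+O(2^{-k}), \tag{5.11}$$
$$\|u^{k+1}\|_1+\pi(D_k)=\sum_{w\in D_k}\mu(Y_w)+O(2^{-k}). \tag{5.12}$$
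*If $\mu$ and $\mu'$ both satisfy the hypothesis with $\pi=0$, then*
$$\sum_{w\in D_k}|\mu(Y_w)-\mu'(Y_w)|\le\|u^{k+1}-u'^{\,k+1}\|_1+O(2^{-k}). \tag{5.13}$$

*Proof.* Let $d_k$ be the restriction to $D_k$ of $\sum_{w\notin D_k}u_wPe_w$. Sum the equation $u=Pu+\pi$ over the finite set $D_k$. Using (5.2) and then (5.7), we obtain
$$\|d_k\|_1+\pi(D_k)=\sum_{w\in D_k}\mu(Y_w)\Big(1+\sum_{n\ge n_{k+1}}A_\beta(n,w)h_{\ell(n)}\Big)=\sum_{w\in D_k}\mu(Y_w)+O(2^{-k}). \tag{5.14}$$
In particular $\|d_k\|_1\le2$. By (5.9), $\|d_k\|_1\ge\frac12\|u^{k+1}\|_1$ for large $k$, so $\|u^{k+1}\|_1\le4$.

Auxiliary labels of level $k$ are entered only from $V_{k+1}$. By (5.9), they therefore carry $u$-mass $O(2^{-k})$. Using (5.9) once more, the labels outside $D_k\cup V_{k+1}$ contribute $\sum_{i>k}O(2^{-i})$ to $d_k$. Hence $d_k=T_ku^{k+1}+O(2^{-k})$, and (5.14) gives (5.12).

The labels in $D_k$ contribute at most $2^{1-k}$ to $(Pu)|_{V_k}$, by (5.7). This gives (5.11).

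Finally, $|u-u'|\le P|u-u'|$. Summing over $D_k$ as in (5.14) bounds the left side of (5.13) by the norm of the vector $d_k$ formed from $|u-u'|$. The set $V_{k+1}$ contributes at most $\|u^{k+1}-u'^{\,k+1}\|_1$ to this norm. The other labels contribute $O(2^{-k})$, since $|u-u'|\le u+u'$. ∎

For $\mu\in\mathcal K_\beta^\infty$, define
$$\Phi(\beta,\mu)_k=\lim_lT_k\cdots T_{l-1}u^l.$$
By Lemma 5.4(1), (5.11), (5.12) and Remark 4.1, this limit exists uniformly and defines a point of $S_\beta$. So $\Phi$ is continuous and affine on fibres, and $\Phi(\beta,\mu)_k=u^k+O(2^{-k})$. It is injective by (5.13) and Lemma 5.4(1). Its domain is compact by Lemma 5.4(2).

For surjectivity, let $w\in D$ and $x\in Y_w$, and put
$$\nu_{x,\beta}=\frac1{h_w}\Big(\delta_x+e^{-\beta}\sum_{n\ge0}F_\beta^n\delta_{\gamma_0x}\Big).$$
Cutting a path before each use of $\gamma_0$ turns the paths counted here into chains from $w$. Hence $\nu_{x,\beta}$ is a probability measure, and its vector $u$ satisfies $u=Pu+e_w$. Also $\|F_\beta\nu_{x,\beta}-\nu_{x,\beta}\|\le(m+1)/h_w$.

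**Lemma 5.6.** *Let $\beta_i\to\beta$ in $J$, $l_i\to\infty$, $\pi_i\in\Delta(V_{l_i})$ and $p\in S_\beta$. Suppose that $T_k(\beta_i)\cdots T_{l_i-1}(\beta_i)\pi_i\to p_k$ for each $k$. Then, for any points $x_{i,w}\in Y_w$, the measures $\sum_w\pi_i(w)\nu_{x_{i,w},\beta_i}$ converge to some $\mu\in\mathcal K_\beta^\infty$ with $\Phi(\beta,\mu)=p$.*

*Proof.* By (5.9) and Lemma 5.4(2), every limit point $\mu$ lies in $\mathcal K_\beta^\infty$. For the $i$-th measure, (5.12) with $k=l_i$ gives $\|u^{l_i+1}\|_1=O(2^{-l_i})$. Iterating (5.11) then yields
$$u^k=T_k(\beta_i)\cdots T_{l_i-1}(\beta_i)\pi_i+O(2^{-k})\qquad(k_0\le k<l_i).$$
So the vectors of $\mu$ satisfy $u^k=p_k+O(2^{-k})$, whence $\Phi(\beta,\mu)=p$. Since $\Phi$ is injective, the limit point is unique. ∎

Taking $\beta_i=\beta$, $l_i=i$ and $\pi_i=p_i$ shows that $\Phi$ is onto. This proves Theorem 5.1(2).

### 5.5. Finite-type measures

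*Proof of Theorem 5.1(1) and (3).* Since $\mathcal K_{\beta_0}\ne\varnothing$, we have $\beta_-\le\beta_0$. For $\beta<\beta_0$, the series $\sum_nA_\beta(n,v_0)$ diverges. As $\gamma_0(\mathbb A)\subseteq Y_{v_0}$, it follows that $\zeta_\beta\equiv\infty$. Lemma 3.1 gives $\beta_-=\beta_0$.

Since $\sum_nA_{\beta_1}(n,\infty)=\infty$, we have $\zeta_{\beta_1}(z_0)=\infty$ and $\beta_+\ge\beta_1$. Now let $\beta>\beta'>\beta_1$. The number of increments of $\omega_w$ that exceed $\beta'$ is bounded independently of $w$. So there is a constant $C$ with
$$W_w(n+i)\le Ce^{\beta'i}W_w(n)\qquad\text{for all }w,n,i.$$
Combine this with (5.2) and $h_{\ell(n)}\le H_0+n$. It shows first that $h_w(\beta)$ is bounded over the labels $(j,k)$ with $k\le\infty$, and then that it is bounded over all labels. For $y\in C_{n,w}$,
$$\zeta_\beta(y)=\sum_{i\ge0}e^{-i\beta}\frac{W_w(n+i)}{W_w(n)}h_{\ell(n+i,w)},$$
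while $\zeta_\beta(z_0)=h_\infty/(1-e^{-\beta})$. Thus $\zeta_\beta$ is bounded, so $\beta_+\le\beta$. This proves (1).

The defect of $G_{z_0,\beta}$ has mass $1/\zeta_\beta(z_0)$, which tends to zero as $\beta\downarrow\beta_1$. Lemma 5.4(2) completes (3). ∎

*Proof of Theorem 5.1(4).* Split each path from $z_j$ before its first use of $\gamma_0$, or at its end if $\gamma_0$ is not used. This gives
$$\zeta_\beta(z_j)=e^{2\beta}\sum_{n\ge1}A_\beta(n,(j,\infty))h_{\ell(n)}. \tag{5.15}$$
By the bounds on $\omega_{(j,\infty)}$ and $h_{\ell(n)}$, this is finite exactly when $\beta>\beta_*$, and it tends to infinity as $\beta\downarrow\beta_*$. The same splitting writes $G_{z_j,\beta}$ as a convex combination of measures $\nu_{x,\beta}$, in which the $n$-th term of (5.15) accounts for points $x\in Y_{\ell(n)}$.

Fix $k_1$. Three groups of terms in (5.15) have bounded sum as $\beta\downarrow\beta_*$:

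- those with $n$ outside all the intervals $I_{j,k}$, since by (5.5) and (5.7) the terms between $I_{j,k}$ and $I_{j,k+1}$ sum to at most $2^{1-k}$;
- the finitely many with $n\in I_{j,k}$ and $k<k_1$;
- those with $n\in I_{j,k}$ and $\beta>\beta_*+\delta_k$, by (5.6).

So, up to an error tending to zero in norm, $G_{z_j,\beta}$ is a convex combination of measures $\nu_{x,\beta}$ with $x\in Y_{v_{j,k}}$, $k\ge k_1$ and $\beta\le\beta_*+\delta_k$. By (5.1) and Lemma 5.6, all these measures lie in any given convex weak neighbourhood of $\Phi^{-1}(p^j)$, once $k_1$ is large and $\beta$ is near $\beta_*$. ∎

## 6. Classification of KMS bundles

*Proof of Theorem 4.* **Necessity.** Condition (1) follows from Theorem 1. For $\beta>\beta_+$, the simplex $\mathcal K_\beta$ has the $r$ vertices $G_{z,\beta}$, $z\in Z$. They depend continuously on $\beta$, which gives (2).

Suppose that the system is contractive and $\mathbb A$ is disconnected. Hata [Hat] proved that an attractor is connected if and only if the intersection graph of the sets $\gamma(\mathbb A)$ is connected. So $\Gamma$ splits into two nonempty families with disjoint images, and $N_1\ge2$ everywhere. Near a branch point, some $y$ has two distinct images under the same family. Hence the open set $\{N_1\ge3\}$ is nonempty. For some $k$, every point has a path of length $k$ into it. Thus $\min N_{k+1}>2^{k+1}$, and $\beta_->\ln2$.

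**Sufficiency when $\beta_0>\ln2$.** Let $S$ be trivial over $[\beta_*,\infty)$, with vertex sections $\sigma_0,\dots,\sigma_q$, where $q=r-1$. Put $\beta_1=\beta_*+1$. Let $S'$ be the union of $S|_{[\beta_0,\beta_*]}$ and the graph of $\sigma_0$ over $[\beta_*,\beta_1]$. This is a simplex bundle. Apply Theorem 5.1 to it with $p^j=\sigma_j(\beta_*)$.

Over $[\beta_0,\beta_*]$, every KMS state is of infinite type, so $\Phi$ identifies the KMS bundle with $S$. Over $[\beta_*,\infty)$, the decomposition (2.1) shows that the vertices of $\mathcal K_\beta$ are given by the following $r$ sections:

- $\Phi^{-1}(\sigma_0(\beta))$ for $\beta\le\beta_1$, continued by $G_{z_0,\beta}$ for $\beta>\beta_1$;
- for each $j\ge1$, the point $\Phi^{-1}(p^j)$ at $\beta_*$, continued by $G_{z_j,\beta}$ for $\beta>\beta_*$.

The first is continuous by Theorem 5.1(3), since $\mathcal K^\infty_{\beta_1}$ is a single point. The others are continuous by Theorem 5.1(4). Matching these sections with $\sigma_0,\dots,\sigma_q$ gives an isomorphism over $[\beta_*,\infty)$. It agrees with $\Phi$ at $\beta_*$, so the two isomorphisms glue.

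**Sufficiency in general.** Choose an integer $d$ with $d\beta_0>\ln2$. Realise the rescaled bundle $\beta\mapsto S_{\beta/d}$ by a contractive system $(\mathbb A,\Gamma)$. On $\mathbb A\times\{0,\dots,d-1\}$, define
$$\tilde\gamma(y,i)=(y,i+1)\quad(i<d-1),\qquad \tilde\gamma(y,d-1)=(\gamma y,0).$$
This system has dense orbits, and its set of branch values is $Z\times\{0\}$. A probability measure $(\mu_i)$ gives a $\mathrm{KMS}_\beta$ state exactly when $\mu_i=e^{-i\beta}\mu_0$ and the normalisation of $\mu_0$ lies in $\mathcal K_{d\beta}$. The normalising factor depends only on $\beta$, so the KMS bundle is isomorphic to $S$. ∎

The last construction also applies to Theorem 3. Consider all systems with dense orbits and nonempty, possibly infinite, branch set. For every $\beta_1>0$, the nonempty restrictions of their KMS bundles to $(0,\beta_1]$ are therefore exactly the simplex bundles whose nonempty fibres lie over an interval $[\beta_0,\beta_1]$ with $\beta_0>0$.

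### 6.1. Examples

**Example 6.1.** Fix an irrational $\vartheta\in(0,1)$, and put $W(n)=2^{\lfloor\vartheta n\rfloor}$. Apply Lemma 5.2 with $m=2$ and $U=\{1^n0s:W(n+1)=2W(n)\}$. The sets over the cylinders $1^n0$, together with the point over $1^\infty$, form a Markov partition.

The cell $M$ over the cylinder $0$ has $W(n)$ first-return paths of length $n+1$. Let $\rho>2$ solve $\sum_nW(n)\rho^{-n-1}=1$. Then $\sum_na_n\rho^{-n}=\infty$, so $\beta_-\ge\ln\rho$ by Lemma 3.1. Since $W(n+i)\le2W(n)W(i)$, the function $\zeta_\beta$ is bounded for $\beta>\ln\rho$. Hence $\beta_-=\beta_+=\ln\rho$, and Theorems 1 and 2 give the same three regimes as [MMS, Theorem 3].

This system has no finite Markov partition, because $N_1(\gamma_1^ny)$ is not eventually periodic in $n$ for $y\in M$. It also fails the orbit escape condition, because $\gamma_1=\gamma_2$ on $M$.

**Example 6.2.** Take $\beta_0=\beta_1=\ln\rho$ in Theorem 3, with any $\rho>2$. The probability measures satisfying $F\mu=\rho\mu$ can then form any nonempty metrisable Choquet simplex, for instance the Poulsen simplex. So equality of the two growth rates does not make the intrinsic Hutchinson measure unique.

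**Example 6.3.** There is a simplex bundle whose fibres over $\beta>0$ are nonempty and pairwise non-isomorphic [Th3; ET, Corollary 3.2]. Apply Theorem 3 to its restriction to $[1,2]$. This gives a smooth contractive system with one branch point for which no two inverse temperatures in $[1,2]$ have affinely homeomorphic KMS simplices.
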